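\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sn}{\mathbf{S}^n}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Sharp global H\"older continuity for optimal multivalued mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal transportation for the squared distance between the boundaries of two strongly convex domains in $\R^{n+1}$ is described by an outer map and an inner map. Gangbo and McCann conjectured that the outer map is H\"older continuous away from a degenerate set, and McCann and Sosio obtained the local exponent $1/(4n-1)$ for spheres. We show, for $n\ge2$, that both maps are globally H\"older continuous with exponent $1/(2n-1)$, the degenerate set included, and locally Lipschitz where the mass splits. The domains need not be smooth. For the outer map the exponent is optimal, and we also find the optimal exponent for source densities in $L^p$.
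\end{abstract}

\section{Introduction}

Let $\Omega$ and $\Lambda$ be bounded, open, convex subsets of $\R^{n+1}$, and let $\mu$ and $\nu$ be Borel probability measures on $\partial\Omega$ and $\partial\Lambda$. Writing $\Gamma(\mu,\nu)$ for the set of measures with marginals $\mu$ and $\nu$, we study the \emph{Kantorovich problem}
\begin{equation}\label{MK}
\inf_{\gamma\in\Gamma(\mu,\nu)}\int_{\partial\Omega\times\partial\Lambda}|x-y|^2\,d\gamma(x,y).
\end{equation}
General background can be found in \cite{villani}.

For measures with densities on open sets, the minimizer is carried by a single map. Its H\"older regularity goes back to Caffarelli \cite{caff}. Ma, Trudinger, and Wang \cite{mtw} found a curvature condition (A3) which gives regularity for other smooth costs that are twisted and non-degenerate. Under this condition, Loeper \cite{loeper} obtained the H\"older exponent $1/(4n-1)$ in dimension $n$, when the source density is bounded above and the target density below. Liu \cite{liu} then found the optimal exponent, which is $1/(2n-1)$, and its analogue for densities in $L^p$.

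Problem (\ref{MK}) lies outside this theory, because a normal line to $\partial\Omega$ may meet $\partial\Lambda$ twice. Gangbo and McCann \cite{shape} showed that, for strongly convex domains and suitable measures, the minimizer is carried by two continuous maps. The \emph{outer map} $t^+$ is defined on all of $\partial\Omega$. The \emph{inner map} $t^-$ gives a second destination to the points of a \emph{bivalent set} $S_2$. Kim and McCann \cite{KM} verified (A3) for smooth boundaries at the pairs $(x,y)$ whose outward normals satisfy $n_\Omega(x)\cdot n_\Lambda(y)>0$. The cost degenerates, however, on
\[
S_0:=\{x\in\partial\Omega\mid n_\Omega(x)\cdot n_\Lambda(t^+(x))=0\}.
\]
As recorded in \cite{MS}, Gangbo and McCann conjectured that $t^+$ is H\"older continuous on $\partial\Omega\setminus S_0$.

The work closest to ours is that of McCann and Sosio \cite{MS}. They take both boundaries to be spheres, $n>1$, and both densities bounded above and below. They prove that $t^+$ is locally H\"older continuous with exponent $1/(4n-1)$ on $S_2$ and on $S_1:=\partial\Omega\setminus(S_0\cup S_2)$, and that $t^-$ has the same local regularity on $S_2$. Their constants blow up near $S_0$, and they leave open both the behaviour on $S_0$ and the case of general domains. Later results concern measures which are so close to each other that no mass splits. In that regime Kitagawa and Warren \cite{KW} proved smoothness on the sphere for smooth densities. Jeong and Kitagawa \cite{JK} proved H\"older continuity, with an unspecified exponent, when $\Omega=\Lambda$ is convex with $C^{1,\alpha}$ boundary.

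We prove the conjecture for $n\ge2$, in a stronger form. The map $t^+$ satisfies one H\"older estimate on the whole of $\partial\Omega$, with exponent $1/(2n-1)$. This holds for any two strongly convex domains, smooth or not, and it needs only an upper bound on $\mu$ and a lower bound on $\nu$. The exponent is Liu's, so nothing is lost through the splitting of mass, the degeneracy of the cost, or edges of the domains. We show that it cannot be improved, even on spheres under the hypotheses of \cite{MS}. The map $t^-$ satisfies the same estimate, and on $S_2$ both maps are locally Lipschitz.

Section \ref{prel} states the results and describes the method. Section \ref{not} fixes notation, and Section \ref{srq} discusses some consequences and what remains open. The estimate for $t^+$ is proved in Section \ref{outer}, the bivalent set is treated in Section \ref{bival}, and the examples are built in Section \ref{sharp}.

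\section{Preliminaries, strategy, and results}\label{prel}

Throughout, $n\ge2$. A \emph{normal} at a boundary point of a convex domain means the outward unit normal of any supporting hyperplane there. We call $\Omega$ \emph{strongly convex with radius $R$} if
\begin{equation}\label{sc}
N\cdot(x-x')\ge\frac{|x-x'|^2}{2R}
\end{equation}
for all $x\in\partial\Omega$, all normals $N$ at $x$, and all $x'\in\bar\Omega$. Equivalently, $\bar\Omega$ lies in the closed ball of radius $R$ centred at $x-RN$. In particular $\diam\Omega\le2R$. A smooth convex domain has this property when its principal curvatures are at least $1/R$.

\begin{definition}\label{suit}
The pair $(\mu,\nu)$ is \emph{$p$-suitable} if there are $R,\epsilon>0$ such that
\begin{itemize}
\item[(i)] $\mu=f\,\Hn\lfloor_{\partial\Omega}$ with $\|f\|_{L^p}\le1/\epsilon$, and $\nu\ge\epsilon\,\Hn\lfloor_{\partial\Lambda}$;
\item[(ii)] $\Omega$ and $\Lambda$ are strongly convex with radius $R$.
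\end{itemize}
\end{definition}

The symmetrically suitable pairs of \cite{shape,MS} are those for which both $(\mu,\nu)$ and $(\nu,\mu)$ are $\infty$-suitable.

Fix a minimizer $\gamma$ of (\ref{MK}). For a continuous function $\psi$ on $\partial\Omega$ and $x_0\in\partial\Omega$, put
\[
\partial_*\psi(x_0):=\{z\in\R^{n+1}\mid \psi(x)\ge\psi(x_0)+z\cdot(x-x_0)\text{ for all }x\in\partial\Omega\},
\]
and let $G$ be the set of pairs $(x,y)\in\partial\Omega\times\partial\Lambda$ with $y\in\partial_*\psi(x)$. If $(x,y)\in G$, we call $y$ an \emph{image} of $x$ and $x$ a \emph{source} of $y$. By Kantorovich duality \cite[Theorem 5.10]{villani}, $\psi$ can be chosen so that
\[
\spt\gamma\subset G\qquad\text{and}\qquad\text{every $x\in\partial\Omega$ has an image.}
\]
We fix any such $\psi$ and call it a \emph{potential}.

\begin{definition}
A pair $(x,y)\in G$ is \emph{outer} if there are normals $N$ to $\Omega$ at $x$ and $M$ to $\Lambda$ at $y$ with $N\cdot M\ge0$. In this case $y$ is an \emph{outer image} of $x$.
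\end{definition}

For $\frac{n+1}2<p\le\infty$ define
\[
q:=\frac{2n(2p-1)}{2p-n-1},\qquad \alpha_p:=\frac1{q-1}.
\]
Thus $q\ge2n$, and for $p=\infty$ we have $q=2n$ and $\alpha_\infty=1/(2n-1)$.

\begin{theorem}[Global H\"older continuity of the outer map]\label{main}
Let $(\mu,\nu)$ be $p$-suitable, with $\frac{n+1}2<p\le\infty$. Then each $x\in\partial\Omega$ has exactly one outer image $t^+(x)$, and
\[
|t^+(x_1)-t^+(x_0)|\le C|x_1-x_0|^{\alpha_p}\qquad\text{for all }x_0,x_1\in\partial\Omega,
\]
where $C$ depends only on $n,p,R,\epsilon$. Each $x$ has at most one further image $t^-(x)$. If it has one, then the normal at $x$ is unique and $t^+(x)-t^-(x)$ is a positive multiple of it.
\end{theorem}

Let $S_2$ be the set where $t^-$ is defined, and put $\ell(x):=|t^+(x)-t^-(x)|$ on $S_2$. When $\psi$ is the convex potential of \cite{shape}, the pairs $(x,t^\pm(x))$ constructed there belong to $G$, and those with the sign $+$ are outer. Our estimates therefore apply to the maps of \cite{shape,MS}.

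\begin{theorem}[Regularity on the bivalent set]\label{inner}
Let $(\mu,\nu)$ be $\infty$-suitable. Then $t^+$ and $t^-$, restricted to $S_2$, are locally Lipschitz. Moreover
\[
|t^-(x_1)-t^-(x_0)|\le C|x_1-x_0|^{\frac1{2n-1}}\qquad\text{for all }x_0,x_1\in S_2,
\]
where $C$ depends only on $n,R,\epsilon$. In particular $t^-$ extends to $\bar S_2$ with the same estimate.
\end{theorem}

\begin{theorem}[Optimality of the exponents]\label{opt}
Let $\partial\Omega=\partial\Lambda=\Sn$ and let $\nu$ be uniform.
\begin{itemize}
\item[(i)] There is a $\mu$, with density between two positive constants, for which $t^+$ belongs to no $C^\alpha$ with $\alpha>1/(2n-1)$.
\item[(ii)] Suppose that $\frac{n+1}2<p<\infty$ and $\alpha>\alpha_p$, or that $1\le p\le\frac{n+1}2$ and $\alpha>0$. Then there is a $\mu$, with density in $L^p$, for which the support of the minimizer is the graph of a continuous map not in $C^\alpha$.
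\end{itemize}
\end{theorem}

Our strategy descends from that of Loeper \cite{loeper}. If two nearby points have distant images, then a thin strip of the target between these images must be supplied by a source set that is too small. As in Liu \cite{liu}, the sharp exponent comes from an anisotropic description of the source set.

We carry this out in $\R^{n+1}$, without charts. The chord joining the two images is pushed out to $\partial\Lambda$ along a normal of $\Omega$, an operation which is also basic to \cite{shape}. Strong convexity then confines \emph{all} sources of the resulting strip to one small convex set, so the mass carried by $t^-$ needs no separate treatment. Near $S_0$, or near an edge, the faces of this convex set may be almost tangent to $\partial\Omega$. We avoid any need for transversality by estimating area through volume (Lemma \ref{area}), and by fitting the width of the strip to the actual diameter of the convex set.

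\section{Notation}\label{not}

The letters $x$ and $N$ refer to points and normals of $\Omega$, and $y$ and $M$ to those of $\Lambda$. We write $\Hn$ for Hausdorff measure and $\Vol$ for Lebesgue measure on $\R^{n+1}$. In Sections \ref{not}--\ref{bival}, $c$ and $C$ are positive constants depending only on $n,p,R,\epsilon$, which may change from line to line. Constants with subscripts keep their values. We may translate $\Omega$ and $\Lambda$ independently, since this only shifts $\psi$ and adds an affine function to it.

We use two standard facts about area. Orthogonal projections do not increase $\Hn$. If $K$ is a convex body, then $\Hn(K\cap\partial\Omega)\le\Hn(\partial K)$, by the monotonicity of surface area among convex bodies.

The definition of $\partial_*\psi$ shows that
\begin{equation}\label{slide}
z\in\partial_*\psi(x)\ \Longrightarrow\ z+sN\in\partial_*\psi(x)\quad\text{for $s\ge0$ and each normal $N$ at $x$.}
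\end{equation}
If $z_i\in\partial_*\psi(x_i)$ for $i=0,1$, then using first $z_1$ and then $z_0$ gives, for $x\in\partial\Omega$,
\begin{equation}\label{two}
\psi(x)\ge\psi(x_0)+z_1\cdot(x-x_0)-(x_1-x_0)\cdot(z_1-z_0).
\end{equation}
Finally, let $E\subset\partial\Lambda$ be closed, and let $K$ be a closed set containing all sources of all points of $E$. Since $\spt\gamma\subset G$, we have $\nu(E)\le\mu(K)$. H\"older's inequality then gives
\begin{equation}\label{mass}
\Hn(E)\le\epsilon^{-2}\,\Hn(K\cap\partial\Omega)^{1-1/p}.
\end{equation}

\section{Some related questions}\label{srq}

\subsection{The regularity of the potential}

By (\ref{two}) and Theorem \ref{main}, for all $x_0,x_1\in\partial\Omega$,
\[
0\le\psi(x_1)-\psi(x_0)-t^+(x_0)\cdot(x_1-x_0)\le C|x_1-x_0|^{1+\alpha_p}.
\]
Hence $\psi\in C^{1,\alpha_p}(\partial\Omega)$ when $\partial\Omega$ is smooth. This holds across $S_0$ and across the boundary of $S_2$.

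\subsection{The inverse map}

The function $\phi(y):=\max_{x\in\partial\Omega}(x\cdot y-\psi(x))$ is a potential for the reverse problem. It defines the same set $G$ with the factors exchanged, and the definition of an outer pair is symmetric. So if $(\mu,\nu)$ is symmetrically suitable, $t^+$ is a homeomorphism whose inverse is also globally H\"older continuous with exponent $1/(2n-1)$.

In this situation, suppose that $y_0=t^+(x_0)$ has a second source. By Theorem \ref{main} for the reverse problem, it has the form $x_0-\omega M$, with $\omega>0$ and $M$ the normal at $y_0$. For $y_1=t^+(x_1)$, monotonicity of $G$ and (\ref{sc}) give
\[
(x_1-x_0)\cdot(y_1-y_0)\ge\omega M\cdot(y_0-y_1)\ge\frac{\omega}{2R}|y_1-y_0|^2.
\]
Thus $|t^+(x_1)-t^+(x_0)|\le(2R/\omega)|x_1-x_0|$. This is a Lipschitz bound at the points treated in \cite[Section 6]{MS}.

\subsection{What is not decided here}

We do not claim that the global exponent for $t^-$ is optimal. For finite $p$ we obtain regularity of $t^-$ only on spheres, where $t^-(x)=t^+(x)-2(x\cdot t^+(x))x$ shows that $t^-\in C^{\alpha_p}(S_2)$. As in \cite{MS}, we leave aside the case of curves, for which see \cite{ahmad}.

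\section{$t^+$ is H\"older continuous on all of $\partial\Omega$}\label{outer}

In this section $(\mu,\nu)$ is $p$-suitable and $p>\frac{n+1}{2}$. Theorem \ref{main} will follow from the next estimate.

\begin{theorem}\label{key}
If $(x_0,y_0)$ and $(x_1,y_1)$ are outer pairs, then
\[
|y_1-y_0|^{q-1}\le C|x_1-x_0|.
\]
\end{theorem}

We begin with three consequences of strong convexity.

\begin{lemma}\label{lens}
Let $a,b\in\bar\Omega$, $s\in[0,1]$ and $z=(1-s)a+sb$. For each $x\in\partial\Omega$ and each normal $N$ at $x$,
\[
N\cdot(x-z)\ge\frac{s(1-s)}{2R}|a-b|^2.
\]
Hence $\Omega$ contains the open ball of this radius about $z$. The same holds for $\Lambda$.
\end{lemma}

\begin{proof}
Average (\ref{sc}) over $x'=a$ and $x'=b$, and use
\[
(1-s)|x-a|^2+s|x-b|^2\ge s(1-s)|a-b|^2.
\]
The assertion about the ball follows because $\bar\Omega$ is the intersection of its supporting half-spaces.
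\end{proof}

\begin{lemma}\label{normals}
There is a constant $c_0>0$ such that $|N_0+N_1|\ge c_0$ whenever $N_i$ is a normal at $x_i\in\partial\Omega$ and $|x_1-x_0|\le c_0$.
\end{lemma}

\begin{proof}
Since $1=\mu(\partial\Omega)\le\epsilon^{-1}\Hn(\partial\Omega)^{1-1/p}$, we have $\diam\Omega\ge c$. By Lemma \ref{lens}, $\Omega$ contains a ball of radius $r\ge c$, with centre $o$ say. Thus $N_i\cdot(x_i-o)\ge r$. If $|x_1-x_0|\le r$, then $(N_0+N_1)\cdot(x_0-o)\ge r$, and so $|N_0+N_1|\ge r/(2R)$.
\end{proof}

\begin{lemma}[Area from volume]\label{area}
If $K\subset\bar\Omega$ is compact and convex, with positive diameter, then
\[
\Hn(K\cap\partial\Omega)\le8R(n+1)\,\frac{\Vol(K)}{(\diam K)^2}.
\]
\end{lemma}

\begin{proof}
Let $o$ be the midpoint of a diameter of $K$. By Lemma \ref{lens}, $o\in\Omega$ and $N(x)\cdot(x-o)\ge(\diam K)^2/(8R)$ on $\partial\Omega$. The union of the segments joining $o$ to $K\cap\partial\Omega$ is contained in $K$, and its volume is
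\[
\frac1{n+1}\int_{K\cap\partial\Omega}N(x)\cdot(x-o)\,d\Hn(x).\qedhere
\]
\end{proof}

The next lemma locates the sources of a point obtained by pushing a chord in a normal direction.

\begin{lemma}[Localization of sources]\label{loc}
Let $N$ be a normal at $0\in\partial\Omega$. Suppose that $z,w\in\R^{n+1}$ and $h\ge0$ satisfy
\begin{equation}\label{roof}
\psi(x)\ge\psi(0)+z\cdot x+\max\{0,\,w\cdot x-h\}\qquad\text{for all }x\in\partial\Omega.
\end{equation}
Let $y=z+\theta w+\lambda N+v\in\partial\Lambda$, with $0\le\theta\le\frac12$ and $\lambda\ge0$. Then every source $x$ of $y$ satisfies
\[
\theta|w\cdot x|+\lambda|N\cdot x|\le h+v\cdot x.
\]
\end{lemma}

\begin{proof}
We have $\psi(x)\le\psi(0)+y\cdot x$ and $N\cdot x\le0$. Hence
\[
\max\{0,\,w\cdot x-h\}-\theta\,w\cdot x+\lambda|N\cdot x|\le v\cdot x.
\]
If $w\cdot x\le0$, use the first entry of the maximum. Otherwise use the second, together with $1-\theta\ge\theta$.
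\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We may assume $y_0\ne y_1$. Put $w=y_1-y_0$, $d=|w|$ and $e=w/d$. Fix any $\delta>|x_1-x_0|$ and put $h=\delta d$. It suffices to prove $d^q\le Ch$. Since $d\le2R$ and $q\ge4$, we may assume
\begin{equation}\label{small}
\delta\le c_0\qquad\text{and}\qquad h\le d^3.
\end{equation}

Choose normals $N_i$ at $x_i$ and $M_i$ at $y_i$ with $N_i\cdot M_i\ge0$. By Lemma \ref{normals}, $|N_0+e|+|N_1-e|\ge c_0$. Exchanging the indices reverses $e$, so we may assume $|N_0+e|\ge c_0/2$. Translate so that $x_0=0$, and write $N=N_0$, $M=M_0$ and
\[
N=\kappa e+\sigma e',\qquad \sigma=\sqrt{1-\kappa^2},
\]
where $e'$ is a unit vector orthogonal to $e$. We claim that
\begin{equation}\label{sigma}
\sigma\ge c\quad\text{if }\kappa\le0,\qquad\qquad 0<-M\cdot w\le\sigma d\quad\text{if }\kappa>0.
\end{equation}
In the first case $\sigma^2\ge1+\kappa=|N+e|^2/2\ge c_0^2/8$. In the second, $-M\cdot w>0$ by (\ref{sc}). Moreover $w=\kappa dN+w'$ with $|w'|=\sigma d$, so $M\cdot N\ge0$ gives $-M\cdot w\le\sigma d$. In particular $\sigma>0$ in both cases.

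Let $V$ be the $(n-1)$-dimensional space orthogonal to $e$ and $e'$, and put $c_1=1/(64R)$. The strip in the target is supplied by the following lemma, which we prove afterwards.

\begin{lemma}\label{strip}
There are $\theta_*\in(0,\frac12]$ and $\lambda_*>0$, with
\begin{equation}\label{prod}
\theta_*\lambda_*\sigma\ge cd^2,
\end{equation}
which have the following property. For each $\eta\in(0,c_1d^2]$ there is a compact set $E_\eta\subset\partial\Lambda$ with $\Hn(E_\eta)\ge cd\eta^{n-1}$, all of whose points have the form
\[
y=y_0+\theta w+\lambda N+v,\qquad\theta_*\le\theta\le\tfrac12,\quad\lambda\ge\lambda_*,\quad v\in V,\quad|v|\le\eta.
\]
\end{lemma}

Define
\begin{gather*}
F(x):=\theta_*|w\cdot x|+\lambda_*|N\cdot x|,\qquad K:=\{x\in\bar\Omega\mid F(x)\le2h\},\\
\rho:=\max\Big\{\diam K,\ \frac h{c_1d^2}\Big\},\qquad\eta:=\frac h\rho\le c_1d^2.
\end{gather*}
The set $K$ is a convex body containing $0$.

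\emph{Step 1: every source of $E_\eta$ lies in $K$.} By (\ref{two}), hypothesis (\ref{roof}) holds with $z=y_0$. So a source $x$ of a point of $E_\eta$ satisfies $F(x)\le h+\eta|x|$. Suppose that $F(x)>2h$. By convexity $2hx/F(x)\in K$, so $|x|\le\rho F(x)/(2h)$. This says $\eta|x|\le F(x)/2$, which gives the contradiction $F(x)\le2h$.

\emph{Step 2: the size of $K$.} From (\ref{prod}) we have $\lambda_*\ge cd^2$. For $x\in K$, (\ref{sc}) gives $|x|^2\le2R|N\cdot x|\le Ch/d^2$. Also $h/d^2\le C\sqrt h/d$ by (\ref{small}). Hence
\begin{equation}\label{rho}
\rho\le C\sqrt h/d.
\end{equation}
The projection of $K$ onto the plane of $e$ and $e'$ lies in the parallelogram
\[
|w\cdot x|\le2h/\theta_*,\qquad|N\cdot x|\le2h/\lambda_*,
\]
whose area is $16h^2/(\theta_*\lambda_*\sigma d)\le Ch^2/d^3$. The projection of $K$ onto $V$ lies in a ball of radius $\rho$. Thus $\Vol(K)\le Ch^2\rho^{n-1}/d^3$. If $\rho=\diam K$, Lemma \ref{area} gives
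\begin{equation}\label{Karea}
\Hn(K\cap\partial\Omega)\le C\,\frac{h^2\rho^{n-3}}{d^3}.
\end{equation}
Otherwise $\rho=h/(c_1d^2)$, and $K$ lies in a ball of radius $\rho$. Then
\[
\Hn(K\cap\partial\Omega)\le C\rho^n\le Ch^3d^{-6}\rho^{n-3},
\]
and (\ref{Karea}) holds again because $h\le d^3$.

\emph{Step 3: comparison of masses.} Put $m=1-1/p$. By (\ref{mass}), Step 1 and (\ref{Karea}),
\[
d\Big(\frac h\rho\Big)^{n-1}\le C\Big(\frac{h^2\rho^{n-3}}{d^3}\Big)^m,
\]
that is,
\[
d^{1+3m}\le C\,h^{2m-n+1}\rho^{\,n-1+(n-3)m}.
\]
The exponent of $\rho$ is non-negative, since $n\ge2$ and $0<m\le1$. We may therefore insert (\ref{rho}), which yields
\[
d^{\,n(1+m)}\le C\,h^{\frac{(n+1)m-(n-1)}2},\qquad\text{that is,}\qquad d^{\,n(2-\frac1p)}\le C\,h^{1-\frac{n+1}{2p}}.
\]
This is the inequality $d^q\le Ch$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strip}]
Let $g=N$ if $\kappa\le0$, and $g=e'$ if $\kappa>0$. Consider the following subsets of $\R\times V$:
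\[
D=[\tfrac14,\tfrac12]\times\{|v|\le c_1d^2\},\qquad D'=[\tfrac18,\tfrac78]\times\{|v|\le2c_1d^2\}.
\]
For $s\in[\frac18,\frac78]$, Lemma \ref{lens} shows that $\Lambda$ contains the ball of radius $3c_1d^2$ about $y_0+sw$. So
\[
r(s,v):=\max\{r\mid y_0+sw+v+rg\in\bar\Lambda\}
\]
is defined on $D'$ and is at least $c_1d^2$ there. It is concave, and hence continuous on $D$. If $a,b\in D$, then $a'=a+\frac12(a-b)$ belongs to $D'$ and $a=\frac23a'+\frac13b$. Concavity therefore gives
\begin{equation}\label{harnack}
\min_Dr\ge\tfrac13\max_Dr.
\end{equation}
Define
\[
E_\eta:=\{y_0+sw+v+r(s,v)g\mid(s,v)\in D,\ |v|\le\eta\}\subset\partial\Lambda.
\]
By (\ref{sigma}), the component of $w$ orthogonal to $g$ has length at least $cd$. Projecting along $g$ shows that $\Hn(E_\eta)\ge cd\eta^{n-1}$. It remains to choose $\theta_*$ and $\lambda_*$, independently of $\eta$.

If $\kappa\le0$, then $\theta=s$ and $\lambda=r(s,v)$. We take $\theta_*=\frac14$ and $\lambda_*=c_1d^2$, and (\ref{prod}) follows from $\sigma\ge c$.

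Now let $\kappa>0$. Since $e'=(N-\kappa e)/\sigma$, we have
\[
\lambda=\frac{r(s,v)}\sigma,\qquad\theta=s-\frac{\kappa\lambda}d\le\frac12.
\]
If $\max_Dr\le\sigma d/8$, then $\theta\ge\frac18$. In this case we take $\theta_*=\frac18$ and $\lambda_*=c_1d^2/\sigma$.

Otherwise $\lambda\ge d/24$ throughout $D$, by (\ref{harnack}). A point $y\in E_\eta$ satisfies $|y-y_0|\ge(y-y_0)\cdot e\ge d/4$. By (\ref{sc}) and $M\cdot N\ge0$,
\[
2c_1d^2\le-M\cdot(y-y_0)\le\theta\,(-M\cdot w)+c_1d^2.
\]
With (\ref{sigma}) this gives $\theta\ge c_1d/\sigma$. We take $\theta_*=c_1d/\sigma$ and $\lambda_*=d/24$. Both of the last two choices satisfy (\ref{prod}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y$ be an image of $x$, and let $N$ be any normal at $x$. Let $y'$ be the last point of $\bar\Lambda$ on the ray $\{y+sN\mid s\ge0\}$. By (\ref{slide}), $y'$ is an image of $x$. The ray $\{y'+sN\mid s\ge0\}$ misses $\Lambda$, so it can be separated from $\Lambda$ by a hyperplane. This provides a normal $M$ at $y'$ with $M\cdot N\ge0$. Hence $y'$ is an outer image of $x$. Theorem \ref{key} shows that the outer image is unique, and gives the H\"older estimate.

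If $y\ne t^+(x)$, the same argument shows that $t^+(x)-y$ is a positive multiple of every normal at $x$. So the normal $N$ is unique, and all images of $x$ lie on the line through $t^+(x)$ parallel to $N$. By strict convexity, this line meets $\partial\Lambda$ at most twice.
\end{proof}

\section{$t^+$ and $t^-$ are locally Lipschitz where the image is bivalent}\label{bival}

In this section $p=\infty$. At a bivalent point, a whole chord of $\Lambda$ is contained in $\partial_*\psi$. This allows us to push by a distance comparable to the length of the chord, however close the two images under comparison may be.

\begin{theorem}\label{lip}
There is a constant $c_2>0$ with the following property. Let $x_0\in S_2$ and $\ell=\ell(x_0)$, and let $x_1\in\partial\Omega$ satisfy $\delta:=|x_1-x_0|\le c_2\ell^{2n-1}$. Then
\[
|t^+(x_1)-t^+(x_0)|\le C\ell^{-n}\delta.
\]
If moreover $x_1\in S_2$ and $\ell(x_1)\le\ell$, then $|t^-(x_1)-t^-(x_0)|\le C\ell^{-n}\delta$.
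\end{theorem}

We assume $\delta>0$, and normalize so that $x_0=0$, $\psi(0)=0$ and $t^-(x_0)=0$. Then $t^+(x_0)=\ell N$, where $N$ is the normal at $x_0$. By (\ref{slide}), $sN\in\partial_*\psi(0)$ for all $s\ge0$. In particular $\psi\ge0$. We shall decrease $c_2$ finitely many times, and the constants $C$ will not depend on it. Recall that $\ell\le2R$.

\begin{lemma}\label{near}
Suppose that $sN+u\in\partial_*\psi(x_1)$, with $u\perp N$ and $0\le s\le2\ell$. Then $|u|\le C\ell^{1-n}\delta$.
\end{lemma}

\begin{proof}
Assume $u\ne0$, and put
\[
r=\frac{\ell^2}{32R},\qquad\tau=\min\Big\{\frac18,\frac r{|u|}\Big\},\qquad w=\tau u,\qquad h=\delta|w|.
\]
By (\ref{two}) with $z_0=sN$, we have $\psi(x)\ge(sN+u)\cdot x-\delta|u|$. Since $\psi\ge\tau\psi$, $\tau s\le\ell/4$ and $N\cdot x\le0$, it follows that
\[
\psi(x)\ge\Big(\frac\ell4N+w\Big)\cdot x-h.
\]
So (\ref{roof}) holds with $z=\frac\ell4N$.

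Put $\eta=\sqrt{h\ell}$ and $\rho=\sqrt{h/\ell}$. We have $|w|\le r$ and, for $c_2$ small, $\eta\le\sqrt{\delta r\ell}\le r$. Let $E$ consist of the points of $\partial\Lambda$ of the form
\[
\tfrac\ell4N+\theta w+\lambda N+v,\qquad\tfrac14\le\theta\le\tfrac12,\quad\lambda\ge\tfrac\ell4,\quad v\perp N,w,\quad|v|\le\eta.
\]
By Lemma \ref{lens}, $\Lambda$ contains the ball of radius $4r$ about $\frac\ell2N$. So every admissible pair $(\theta,v)$ occurs, and projection along $N$ gives $\Hn(E)\ge c|w|\eta^{n-1}$.

By Lemma \ref{loc}, each source $x$ of $E$ satisfies
\[
|w\cdot x|+\ell|N\cdot x|\le4h+4\eta|x|.
\]
Together with $|x|^2\le2R|N\cdot x|$, this gives $|x|\le C\rho$. Since $\eta\rho=h$, we obtain $|w\cdot x|\le Ch$ and $|N\cdot x|\le Ch/\ell$. The sources thus lie in a rectangular box with one edge of length $C\delta$, one of length $Ch/\ell$, and $n-1$ of length $C\rho$. Now $h/\ell\le C\delta$ and $h/\ell=\rho^2\le C\rho$, so the surface area of the box is at most $C\delta\rho^{n-1}$. By (\ref{mass}),
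\[
|w|\le C\delta(\rho/\eta)^{n-1}=C\ell^{1-n}\delta\le Cc_2\ell^n.
\]
For $c_2$ small this is less than $r$, because $n\ge2$. Hence $\tau=\frac18$ and $|u|=8|w|\le C\ell^{1-n}\delta$.
\end{proof}

\begin{lemma}\label{ends}
If $sN+u\in\partial\Lambda$ and $u\perp N$, then $\min\{|s|,|s-\ell|\}\le4R|u|/\ell$.
\end{lemma}

\begin{proof}
If $0\le s\le\ell$, Lemma \ref{lens} gives $|u|\ge s(\ell-s)/(2R)$, which suffices. If $s>\ell$, let $M$ be a normal at $\ell N$. Since $0\in\partial\Lambda$, (\ref{sc}) gives $M\cdot N\ge\ell/(2R)$. Therefore
\[
0\ge M\cdot(sN+u-\ell N)\ge(s-\ell)\frac{\ell}{2R}-|u|.
\]
The case $s<0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Write $t^+(x_1)=sN+u$ with $u\perp N$. By Theorem \ref{main}, $|s-\ell|\le\ell/4$ if $c_2$ is small. Lemmas \ref{near} and \ref{ends} give
\[
|u|\le C\ell^{1-n}\delta,\qquad|s-\ell|\le C\ell^{-n}\delta,
\]
which is the first assertion.

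Now let $x_1\in S_2$ have normal $N_1$, and let $\ell(x_1)\le\ell$. The point $t^+(x_1)+\frac\ell2N_1$ belongs to $\partial_*\psi(x_1)$, and its component along $N$ lies in $[\ell/4,7\ell/4]$. We apply Lemma \ref{near} to it and subtract the estimate for $u$. This shows that the part of $N_1$ orthogonal to $N$ has length at most $C\ell^{-n}\delta\le Cc_2\ell$. For $c_2$ small, Lemma \ref{normals} excludes that $N_1$ is close to $-N$. Hence $|N_1-N|\le Cc_2\ell$.

Write $t^-(x_1)=t^+(x_1)-\ell(x_1)N_1=s'N+u'$, with $u'\perp N$. The preceding estimates give
\[
|u'|\le C\ell^{1-n}\delta\le Cc_2\ell^2.
\]
By Lemma \ref{ends}, either $|s'|\le C\ell^{-n}\delta$, and we are done, or $|s'-\ell|\le Cc_2\ell\le\ell/2$. In the second case, let $M$ be a normal at $t^-(x_1)$. Applying (\ref{sc}) to this point and to $0\in\partial\Lambda$, we get
\[
s'\,M\cdot N\ge\frac{\ell^2}{8R}-|u'|\ge\frac{\ell^2}{16R}.
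\]
So $M\cdot N\ge\ell/(24R)$, and $M\cdot N_1>0$ for $c_2$ small. Then $t^-(x_1)$ would be a second outer image of $x_1$, contrary to Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
Label $x_0,x_1\in S_2$ so that $\ell(x_1)\le\ell(x_0)=:\ell$, and put $\delta=|x_1-x_0|$. If $\delta>c_2\ell^{2n-1}$, then
\[
|t^-(x_1)-t^-(x_0)|\le|t^+(x_1)-t^+(x_0)|+2\ell\le C\delta^{\frac1{2n-1}}.
\]
Otherwise Theorem \ref{lip} gives
\[
|t^-(x_1)-t^-(x_0)|\le C\ell^{-n}\delta\le C\delta^{\frac{n-1}{2n-1}}\le C\delta^{\frac1{2n-1}}.
\]
This proves the H\"older estimate. It follows that the function $\ell$ is continuous on $S_2$, and so is locally bounded away from zero. Theorem \ref{lip} now shows that $t^+$ and $t^-$ are locally Lipschitz on $S_2$.
\end{proof}

\section{The H\"older exponent of $t^+$ cannot be improved}\label{sharp}

The examples come from convex functions that are homogeneous under an anisotropic scaling. This idea goes back to Wang's counterexamples for the Monge--Amp\`ere equation \cite{wang}. Optimality of the same exponents under (A3) is due to Liu \cite{liu}. Here we need a global solution of (\ref{MK}) on the sphere.

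Fix a real number $k\ge2n$. In this section constants may depend on $k$, and $A\asymp B$ means that $A/B$ lies between two positive constants. For $X=(X_1,X')\in\R\times\R^{n-1}$, put
\[
b=\frac{2(k-1)}{k-2}>2,\qquad\varrho(X)=\big(X_1^2+|X'|^{2b}\big)^{\frac1{2(k-1)}}.
\]
The dilation $(X_1,X')\mapsto(r^{k-1}X_1,r^{(k-2)/2}X')$ multiplies $\varrho$ by $r$.

\begin{lemma}\label{model}
For small $\beta>0$, the function $U=\varrho^k+\beta|X'|^2\varrho^2$ belongs to $C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$. On $\{0<\varrho\le1\}$ it satisfies
\[
U\le C\varrho^k,\qquad|\nabla U|\le C\varrho,\qquad D^2U[\xi,\xi]\asymp\varrho^{2-k}\xi_1^2+\varrho^2|\xi'|^2.
\]
\end{lemma}

\begin{proof}
We have $\varrho^k=H(X_1,|X'|^b)$, where $H(a)=|a|^{k/(k-1)}$ on $\R^2$. The Hessian of $H$ is positive definite away from the origin, and $\partial_2H$ has the sign of $a_2$. By the chain rule, $D^2(\varrho^k)$ is positive definite where $X'\ne0$. Where $X'=0$ and $X_1\ne0$, it is positive semidefinite with kernel $\{\xi_1=0\}$. On this kernel the Hessian of $|X'|^2\varrho^2$ equals $2\varrho^2|\xi'|^2$.

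By compactness, $D^2U$ is therefore positive definite on $\{\varrho=1\}$ for small $\beta>0$. The dilation above multiplies $U$ by $r^k$, and all the assertions follow by scaling.
\end{proof}

For $u\in C^1(\Sn)$ with $|\nabla u|<1$, define
\[
a=\sqrt{1-|\nabla u|^2},\qquad T(x)=\nabla u(x)+a(x)x\in\Sn.
\]
Where $u$ is $C^2$, put $W=\nabla^2u+aI$. Here $\nabla$ and $\nabla^2$ are the gradient and Hessian on the sphere. The composition of $DT(x)$ with the orthogonal projection onto $x^\perp$ is $W$. This projection, from $T(x)^\perp$ to $x^\perp$, has determinant $x\cdot T(x)=a$. So the oriented Jacobian of $T$ is
\[
J=\det W/a.
\]
If $u$ is the restriction of a function $\Psi$ on $\R^{n+1}$, with Euclidean gradient $D\Psi$, then
\begin{equation}\label{W}
W=D^2\Psi|_{x^\perp}+(a-x\cdot D\Psi)I,\qquad a^2-(x\cdot D\Psi)^2=1-|D\Psi|^2.
\end{equation}
Let $P$ be the north pole, and write points of $\R^{n+1}$ as $x=(X,x_{n+1})$.

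\begin{lemma}\label{glue}
There are $\tau>0$ and $u\in C^1(\Sn)\cap C^2(\Sn\setminus\{P\})$ such that $|\nabla u|\le\frac14$ on $\Sn$ and $W>0$ on $\Sn\setminus\{P\}$, while near $P$
\[
u=x_{n+1}+\tau U(X),\qquad J\asymp\varrho(X)^{2n-k}.
\]
\end{lemma}

\begin{proof}
Let $u_0$ be the restriction to the sphere of $\Psi=x_{n+1}+\tau U(X)$. We have $|D\Psi|^2=1+\tau^2|\nabla U|^2$, and $a+x\cdot D\Psi\ge1$ near $P$. So (\ref{W}) and Lemma \ref{model} give
\[
-C\tau^2\varrho^2\le a-x\cdot D\Psi\le0.
\]
Let $\xi\in x^\perp$ have horizontal part $\bar\xi\in\R^n$. Near $P$ we have $|\bar\xi|\ge|\xi|/2$, and hence
\[
D^2\Psi[\xi,\xi]=\tau D^2U[\bar\xi,\bar\xi]\ge c\tau\varrho^2|\xi|^2.
\]
Fixing $\tau\le1$ small, we obtain $W[\xi,\xi]\asymp D^2U[\bar\xi,\bar\xi]$ for $u_0$. Therefore, on a small cap $B=\{x\in\Sn\mid|X|\le r,\ x_{n+1}>0\}$, the function $u_0$ satisfies $|\nabla u_0|\le\frac14$ and, away from $P$, $W>0$ and $J\asymp\varrho^{2n-k}$.

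Since $U\le C(|X_1|^{k/(k-1)}+|X'|^{2k/(k-2)})$, we may decrease $r$ so that $U\le|X_1|/4+r^2/8$ on $B$. Put
\[
u_1=1-\frac{r^2}4+\frac14\sqrt{\frac{r^4}4+X_1^2}.
\]
This is the restriction of a smooth convex function whose gradient has length at most $\frac14$. By (\ref{W}), it has $W>0$ on all of $\Sn$. Moreover $u_0-u_1=r^2/8$ at $P$. On $\partial B$ we have $x_{n+1}\le1-r^2/2$, and so $u_0-u_1\le-r^2/8$.

Choose a smooth, even, convex function $\chi$ with $\chi(t)=|t|/2$ for $|t|\ge r^2/16$. Set
\[
u=\tfrac12(u_0+u_1)+\chi(u_0-u_1)\quad\text{on }B,\qquad u=u_1\quad\text{elsewhere}.
\]
Then $u=u_0$ near $P$ and $u=u_1$ near $\partial B$. With $m=\frac12+\chi'(u_0-u_1)\in[0,1]$, we have on $B\setminus\{P\}$
\[
\nabla u=m\nabla u_0+(1-m)\nabla u_1,\qquad\nabla^2u\ge m\nabla^2u_0+(1-m)\nabla^2u_1.
\]
Hence $|\nabla u|\le\frac14$. Since $a$ is a concave function of $\nabla u$, it also follows that $W>0$.
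\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Take $u$ from Lemma \ref{glue}. The map $T$ is continuous and fixes $P$. It has degree one, because $x\cdot T(x)>0$ makes it homotopic to the identity. Away from $P$ it is an orientation-preserving local diffeomorphism. So each $y\ne P$ has exactly one preimage, and $T^{-1}(P)$ is at most countable. By the area formula, $T$ pushes $\mu:=J\nu$ forward to $\nu$.

Next we check optimality, using a bound on $\nabla u$ to exclude splitting as in \cite{KW}. Given $y\in\Sn$, let $x$ minimize $u(x)-x\cdot y$ over $\Sn$. Then $\nabla u(x)=y-(x\cdot y)x$. Comparison with the point $y$ gives
\[
x\cdot y\ge1+u(x)-u(y)\ge1-\pi/4>0,
\]
and hence $y=T(x)$. By the uniqueness of preimages, $T(x)\in\partial_*u(x)$ whenever $T(x)\ne P$. By continuity this holds for all $x$. Thus the set $G$ defined by $u$ is exactly the graph of $T$.

Put $\phi(y)=\max_x(x\cdot y-u(x))$. For any $\gamma\in\Gamma(\mu,\nu)$ we have
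\[
\int x\cdot y\,d\gamma\le\int u\,d\mu+\int\phi\,d\nu,
\]
with equality exactly when $\gamma$ is carried by $G$. So $(\mathrm{id}\times T)_\#\mu$ is the unique minimizer of (\ref{MK}). Its support is the graph of $T$, which consists of outer pairs. Whenever Theorem \ref{main} applies, it follows that $t^+=T$ for every choice of potential.

Along the meridian $X'=0$, for small $X_1>0$, we have $u=\sqrt{1-X_1^2}+\tau X_1^{k/(k-1)}$. Therefore
\[
|T(x)-T(P)|\ge|\nabla u(x)|-|x-P|\ge c\,|x-P|^{\frac1{k-1}},
\]
and $T$ belongs to no $C^\alpha$ with $\alpha>1/(k-1)$.

For $k=2n$ we have $J\asymp1$, which proves (i).

For $k>2n$, note that the set $\{\varrho\le r\}$ has measure proportional to $r^{k(n+1)/2-n}$. So $J\in L^p$ precisely when $p(k-2n)<k(n+1)/2-n$, that is, when
\[
k(2p-n-1)<2n(2p-1).
\]
If $\frac{n+1}2<p<\infty$, this allows every $k\in(2n,q)$, and we choose $k$ so close to $q$ that $1/(k-1)<\alpha$. If $1\le p\le\frac{n+1}2$, it allows every $k>2n$, and we choose $k$ large. This proves (ii).
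\end{proof}

\end{document}
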